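\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Rigid translation planes of odd order]{Rigid translation planes of odd order from integral quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. A translation plane of order $p^2$ has at least $p^4(p-1)$ collineations, and it is called rigid if it has no more. In this article we construct infinitely many rigid translation planes of odd order. They come from ovoids of the Klein quadric attached to the representations of $2p$ by the lattice $E_8$. We show that every symmetry of these ovoids is the reduction of an isometry of a lattice of rank six. This gives rigid planes of order $p^2$ for a set of primes $p$ of density one. Using the recent zero-free half-plane for Dirichlet $L$-functions, we obtain at least $p^{\kappa}$ of them for every sufficiently large prime $p$, where $\kappa>0$ is an absolute constant.
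\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, a {\it spread} of $\f_p^{2n}$ is a set of $p^n+1$ subspaces of dimension $n$, any two of which meet trivially. The cosets of these subspaces are the lines of an affine plane, whose projective completion is a {\it translation plane} of order $p^n$. Andr\'e proved in \cite{an} that all finite translation planes arise in this way. The maps
$$
x\mapsto ax+b \qquad (a\in \f_p^{\times},\ b\in \f_p^{2n})
$$
are always collineations. The plane is called {\it rigid} (or {\it boring}) if there are no others, that is, if its full collineation group has order $p^{2n}(p-1)$. Rigid planes are hard to produce, because the usual algebraic constructions of spreads bring extra symmetries with them.

In 1990, Charnes found a rigid translation plane of order $17^2$ in \cite{ch}. Further examples occur in the computer classification of the translation planes of order $49$ by Mathon and Royle \cite{mr}. In 1994, Kantor proved in \cite{ka} that there are rigid translation planes of order $2^n$ whenever $n$ is odd, composite and greater than $9$. His construction is special to characteristic $2$. To our knowledge, it has remained open whether there are infinitely many rigid translation planes of odd order.

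An {\it ovoid} of a hyperbolic quadratic space over $\f_p$ is a set of isotropic projective points which has exactly one point in each maximal totally isotropic subspace. Under the Klein correspondence, spreads of $\f_p^4$ are the same as ovoids of the hyperbolic space of dimension $6$, and such an ovoid has $p^2+1$ points (see \cite{hi}). Conway, Kleidman and Wilson \cite{ckw} constructed ovoids in dimension $8$ by reducing vectors of the lattice $E_8$ modulo $p$. Moorhouse extended their construction in \cite{mo1}, and studied the resulting ovoids in dimension $6$ and their planes in \cite{mo2}. For instance, when $p\equiv 1\pmod 4$, the integer solutions of
$$
x_1^2+\dots+x_6^2=6p,\qquad x_1\equiv\dots\equiv x_6\equiv 1 \pmod 4
$$
form an ovoid. The symmetries of the integral problem act on such an ovoid. The difficulty is to show that no further symmetries appear modulo $p$.

In this article, we overcome this difficulty for a family of lattices of rank $6$. We show that the hyperplanes which contain many points of the ovoid are reductions of rational hyperplanes of small height. Hence a symmetry of the ovoid lifts to a rational similitude, and the Hardy--Littlewood formula for representation numbers then forces this similitude to be a scalar. It follows that rigid translation planes of order $p^2$ exist for a set of primes $p$ of density one. With the zero-free half-plane in the recent preprint \cite{oa}, we obtain at least $p^{\kappa}$ non-isomorphic rigid planes of order $p^2$ for every sufficiently large prime $p$ (Theorem \ref{main}). That preprint is used only to find small auxiliary primes. We do not compute $\kappa$ or the lower bound for $p$.

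All lattices below are positive definite. We write $B$ for the bilinear form and $Q(x)=B(x,x)$ for the norm. A lattice $L$ is {\it integral} if $B(L,L)\subset\z$ and {\it even} if $Q(L)\subset 2\z$. We denote its dual by $L^{\#}$ and its completion at a prime $\ell$ by $L_\ell$, and we put
$$
r(k,L)=\vert\{x\in L : Q(x)=k\}\vert .
$$
If $L$ is integral and $p\nmid 2\det L$, we identify $\overline L=L/pL$ with $L^{\#}/pL^{\#}$, and we write $\overline x$ for the class of $x$. A {\it similitude} is a linear bijection which multiplies $Q$ by a nonzero constant.

Our references are \cite{ca} and \cite{om} for quadratic forms, and \cite{de} for finite planes.

\section{Ovoids and representations by lattices}

In this section, we define our lattices and their ovoids, and we prove the estimates on representation numbers which will be applied to them.

Let $a_i=10^{2i-1}$ for $1\le i\le 5$, and let $a_6\ge 10^{11}$ be an even integer. Let $M=\z e_1+\dots+\z e_6$ be the even lattice given by
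$$
Q(e_i)=a_i,\qquad B(e_i,e_{i+1})=1,\qquad B(e_i,e_j)=0 \quad\text{if } \vert i-j\vert\ge 2 .
$$
Note that
\begin{equation}\label{coord}
Q(x_1e_1+\dots+x_6e_6)\ge x_1^2+\dots+x_6^2 .
\end{equation}
The leading principal minors $\Delta_i$ of the Gram matrix satisfy $\Delta_0=1$, $\Delta_1=10$ and $\Delta_i=a_i\Delta_{i-1}-\Delta_{i-2}$. Hence consecutive minors are coprime, $\Delta_5$ is even and $\Delta_4\equiv 1\pmod 4$. Since $\det M=a_6\Delta_5-\Delta_4$, every sufficiently large prime
\begin{equation}\label{prog}
q\equiv -\Delta_4 \pmod{2\Delta_5}
\end{equation}
is the determinant of exactly one of these lattices, which we call $M(q)$. There are infinitely many such primes by Dirichlet's theorem, and they satisfy $q\equiv 3\pmod 4$. In the rest of this section, $M=M(q)$.

\begin{lem}\label{rigid}
If $\sigma$ is an isometry of $\q M$ such that $8\sigma(M)\subset M$, then $\sigma=\pm1$.
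\end{lem}

\begin{proof}
Let $f_1,\dots,f_6$ be the Gram--Schmidt orthogonalization of $e_1,\dots,e_6$. Then
$$
Q(f_i)=\frac{\Delta_i}{\Delta_{i-1}}>a_i-1\qquad\text{and}\qquad e_{i+1}=f_{i+1}+\frac{\Delta_{i-1}}{\Delta_i}f_i .
$$
Put $V_i=\q e_1+\dots+\q e_i$. A vector of $M$ outside $V_i$ has norm greater than $a_{i+1}-1>64a_i$. Hence $8\sigma(e_j)\in V_i$ for $j\le i$. So $\sigma$ preserves every $V_i$, and $\sigma(f_i)=\epsilon_if_i$ with $\epsilon_i=\pm1$. The coefficient of $e_i$ in $8\sigma(e_{i+1})$ is $8(\epsilon_i-\epsilon_{i+1})\Delta_{i-1}/\Delta_i$. Since this is an integer and $\Delta_i\nmid 16$, we have $\epsilon_i=\epsilon_{i+1}$.
\end{proof}

The ovoid in the next lemma is a section of an ovoid of Conway, Kleidman and Wilson \cite{ckw}, of the kind considered in \cite{mo2}. We include a proof because we need to know the norms of its vectors.

\begin{lem}\label{ovoid}
Let $p>q$ be a prime such that $\left(\frac{-q}{p}\right)=1$. Then $\overline M$ is hyperbolic, and there is a set $Y=-Y\subset M^{\#}$ of $2(p^2+1)$ vectors with the following properties.
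\begin{itemize}
\item[(i)] The pairs $\pm y$ in $Y$ reduce modulo $p$ to the $p^2+1$ points of an ovoid of $\overline M$.
\item[(ii)] $Y$ is the disjoint union of
$$
Y_0=\{y\in e_1+2M : Q(y)=2p\}
$$
and a set $Y_1$ whose vectors have norms of the form $2pk/q$, where $k$ is an integer with $0<k<q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N$ be the even lattice with Gram matrix $\left(\begin{smallmatrix}2&1\\1&(q+1)/2\end{smallmatrix}\right)$, which has determinant $q$. All norms in $M^{\#}$ and $N^{\#}$ belong to $(2/q)\z$. The group $N^{\#}/N$ is generated by a vector $v$ of norm $2/q$. Let $u$ generate $M^{\#}/M$, and write $Q(u)=2a/q$. Milgram's formula \cite[Appendix 4]{mh} gives
$$
\left(\frac aq\right)i\sqrt q=\sum_{x\in M^{\#}/M}e^{\pi iQ(x)}=\sqrt q\,e^{2\pi i\cdot 6/8}=-i\sqrt q .
$$
So $a$ is a nonresidue modulo $q$, and $a+t^2\equiv0\pmod q$ for some integer $t$ prime to $q$. Then
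$$
E=(M\perp N)+\z(u+tv)
$$
is an even unimodular lattice of rank $8$ with $E\cap\q M=M$. For $x\in E$, write $x=x'+x''$ with $x'\in M^{\#}$ and $x''\in N^{\#}$.

We have $\overline E=\overline M\perp\overline N$, and both summands are hyperbolic because $-q$ is a square modulo $p$. Fix an isotropic subspace $J\subset \overline N$ of dimension one, and define
$$
X=\{x\in e_1+2E : Q(x)=2p,\ \overline{x''}\in J\},\qquad Y=\{x' : x\in X\}.
$$
Let $x\in X$. Since $B(e_1,e_2)=1$, we have $e_1\notin 2M^{\#}$, and so $x'\ne0$. The nonzero vectors of $pM^{\#}$ have norm at least $2p^2/q>2p$. Hence $\overline{x'}\neq 0$. This vector is isotropic, since $\overline x$ and $\overline{x''}$ have norm $0$.

Let $U$ be a maximal totally isotropic subspace of $\overline M$, and let $E_U\subset E$ be the inverse image of $U\perp J$. It has index $p^4$ in $E$, and $Q(E_U)\subset 2p\z$. Thus $(E_U,Q/p)$ is even unimodular of rank $8$, and so it is isometric to $E_8$. Each class of $E_8/2E_8$ whose norms are $2$ modulo $4$ contains exactly one pair of vectors of norm $2$ (see \cite[Chapter 6]{cs}). We apply this to the class
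$$
pe_1+2E_U=(e_1+2E)\cap E_U,
$$
noting that $Q(pe_1)/p=10p$. It follows that exactly one pair $\pm x$ in $X$ satisfies $\overline{x'}\in U$. Therefore $Y$ reduces to an ovoid. Since every isotropic point lies in some $U$, distinct pairs in $X$ give distinct points. This proves (i).

The vectors $x\in X$ with $x''=0$ form the set $Y_0$. For the others, $Q(x'')$ is a positive multiple of $2p/q$ and $Q(x')=2p-Q(x'')>0$. This proves (ii).
\end{proof}

For each pair $p,q$ as in the lemma we fix one such set $Y$, and we denote its ovoid by $\mathcal O(p,q)$. Two remarks will help us to find vectors in $Y_0$. First, since $Q(2M)\subset 8\z$, every vector of norm $2p$ in $\z e_1+2M$ belongs to $Y_0$. Second, if $f\in e_1+2M$ and $h\in e_2+2M$, then
\begin{equation}\label{two}
Q(f+2th)=2p\qquad\text{for some } t\in\z_2 .
\end{equation}
Indeed, the left hand side is $Q(f)+4(tB(f,h)+t^2Q(h))$, where $Q(f)\equiv2\pmod4$, $B(f,h)$ is odd and $Q(h)$ is even, so Hensel's lemma applies.

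\begin{lem}\label{few}
There is an absolute constant $q_0$ such that $\vert Y_0\vert\le p^2/2$ whenever $q\ge q_0$.
\end{lem}

\begin{proof}
The lattice $K=\z e_1+\dots+\z e_5$ does not depend on $q$. Since its rank is $5$, we have $r(k,K)\ll 1+k^{3/2}$ (see \cite[Chapter 11]{iw}). Write $y\in Y_0$ as $w+tf_6$, where $w\in K^{\#}$ and $t\in\z$. Since $Q(f_6)=q/\Delta_5$ and $p>q$, there are $O(\sqrt{p/q})$ possible values of $t$. Given $t$, the vector $\Delta_5w\in K$ has a prescribed norm, which is $O(p)$. Hence $\vert Y_0\vert\ll p^2/\sqrt q$.
\end{proof}

We also need upper and lower bounds for representation numbers which are uniform in the lattice. The upper bound is obtained by the usual reduction to binary forms.

\begin{lem}\label{upper}
Let $L$ be an integral lattice of rank $s$, where $2\le s\le 6$. Assume that $\q L$ is spanned by vectors of $L$ of norm at most $n$. Then for $1\le k\le n$ and $\epsilon>0$,
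$$
r(k,L)\ll_\epsilon n^{\frac{s-2}2+\epsilon}(\det L)^{-\frac{s-2}{2s}} .
$$
\end{lem}

\begin{proof}
Let $v_1,\dots,v_s$ be a Minkowski reduced basis. By \cite[Chapter 12]{ca}, we have $Q(v_1)\le\dots\le Q(v_s)\ll n$ and $Q(\sum x_iv_i)\gg\sum x_i^2Q(v_i)$. So for $x=\sum x_iv_i$ of norm $k$, the number of possible $(x_3,\dots,x_s)$ is
$$
\ll\prod_{i=3}^s\left(\frac n{Q(v_i)}\right)^{1/2}\le n^{\frac{s-2}2}(\det L)^{-\frac{s-2}{2s}},
$$
by Hadamard's inequality. Fix these coordinates. Then $x$ is determined by its orthogonal projection $w$ onto $\q v_1+\q v_2$, and $Q(w)\le n$ is prescribed. Put $a=Q(v_1)$, $b=B(v_1,v_2)$ and $D=aQ(v_2)-b^2$. Then $Dw=u_1v_1+u_2v_2$ for some integers $u_1,u_2$, and
$$
(au_1+bu_2)^2+Du_2^2=aD^2Q(w)\ll n^6 .
$$
An imaginary quadratic field has at most $6\tau(m)$ integers of norm $m>0$, where $\tau$ is the divisor function. So there are $O_\epsilon(n^\epsilon)$ choices for $w$.
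\end{proof}

\begin{lem}\label{lower}
Let $L$ be an integral lattice of rank $s\in\{5,6\}$, and let $p>\det L$ be an odd prime. Assume that $L_\ell$ represents $2p$ for every prime $\ell\mid 2\det L$. Then
$$
r(2p,L)\ge C_1(\det L)^{-6}p^{\frac s2-1}-C_2(\det L)^4p^{\frac s2-\frac54},
$$
where $C_1,C_2>0$ are absolute constants.
\end{lem}

\begin{proof}
Let $\Vert L\Vert$ be the largest entry of the Gram matrix of a Minkowski reduced basis, so that $\Vert L\Vert\ll\det L$. Browning and Dietmann proved in \cite[Proposition 1]{bd} that the number of representations of $k>0$ by $L$, counted with certain weights in $[0,1]$, is
$$
\frac{\sigma_\infty\prod_\ell\sigma_\ell}{(\det L)^{1/2}}\,k^{\frac s2-1}+O_\epsilon\left(\Vert L\Vert^{\frac s2+\epsilon}k^{\frac{s-1}4+\epsilon}\right).
$$
Here $\sigma_\infty\gg1$ and
$$
\sigma_\ell=\lim_{t\to\infty}\ell^{-t(s-1)}\vert\{x\in L/\ell^tL : Q(x)\equiv k \!\!\pmod{\ell^t}\}\vert .
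$$
Take $k=2p$. If $\ell\nmid2\det L$, there are at least $\ell^{s-1}-\ell^{s/2}-1$ nonsingular solutions modulo $\ell$, and so $\sigma_\ell\ge1-2\ell^{-3/2}$. If $\ell\mid2\det L$, choose $x\in L_\ell$ with $B(x,x)=2p$. Some partial derivative of $Q$ at $x$ has order at most $\ord_\ell(4)$. Hence Hensel's lemma gives $\sigma_\ell\ge\ell^{1-s}$ for odd $\ell$, and $\sigma_2\ge2^{5(1-s)}$. Thus $\prod_\ell\sigma_\ell\gg(\det L)^{-5}$, which gives the lemma.
\end{proof}

\section{Collineations of the translation planes}

Let $\mathcal P$ be the set of primes $q\ge q_0$ for which $M(q)$ is defined. It contains all but finitely many primes in the progression \eqref{prog}. In this section, we determine the similitudes between the ovoids $\mathcal O(p,q)$ when $q$ is at most a small power of $p$, and we deduce the result on planes.

Let $\delta>0$ be a small constant, and let $p$ be a prime which is sufficiently large in terms of $\delta$. We call $q\in\mathcal P$ {\it admissible} if
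$$
q\le p^{\delta}\qquad\text{and}\qquad\left(\frac{-q}p\right)=1 .
$$
We write $F\lesssim G$ if $F\le p^{C\delta}G$ for an absolute constant $C$. An integer, or an array of integers, is called {\it small} if its entries are $\lesssim1$ in absolute value. Coordinates always refer to the basis $e_1,\dots,e_6$. Only finitely many constants $C$ occur below, and none depends on $\delta$. We fix $\delta$ so that $C\delta<1/100$ for all of them. In particular, two small integers which are congruent modulo $p$ are equal.

Let $q$ be admissible and let $M=M(q)$. The Gram matrix of $M$ is small. Put $Z=qY\subset M$. This set also reduces to $\mathcal O(p,q)$, and its norms are among the $q$ integers $2pqk$ with $1\le k\le q$. Let $L\subset M$ be a sublattice of rank $s\ge2$. By Lemma \ref{upper},
\begin{equation}\label{up}
\vert Z\cap L\vert\lesssim p^{\frac{s-2}2}(\det L)^{-\frac{s-2}{2s}}\qquad\text{if $Z\cap L$ spans $\q L$.}
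\end{equation}
On the other hand, suppose that $L\subset\z e_1+2M$ has rank $s\ge5$ and small determinant, and that $L_\ell$ represents $2p$ for every $\ell\ne p$. Then Lemma \ref{lower} gives
\begin{equation}\label{low}
\vert Y_0\cap L\vert\gtrsim p^{\frac{s-2}2}.
\end{equation}

We define seven primitive linear forms on $M$ by
$$
\phi_i=2x_i+x_6\quad(1\le i\le5),\qquad\phi_6=x_6,\qquad\phi_0=\phi_1+\dots+\phi_5+2\phi_6 .
$$
Any six of them are linearly independent modulo $p$.

\begin{lem}\label{hyper}
Let $q$ be admissible.
\begin{itemize}
\item[(i)] Each hyperplane $\ker\overline{\phi_i}$ of $\overline M$ contains $\gtrsim p^{3/2}$ points of $\mathcal O(p,q)$.
\item[(ii)] If a hyperplane $H$ of $\overline M$ contains $\gtrsim p^{3/2}$ points of $\mathcal O(p,q)$, then $H=\ker\overline\phi$ for a small primitive linear form $\phi:M\to\z$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $K\subset M$ be the kernel of $\phi_i$. It contains five independent vectors with bounded coordinates, so $\det K$ is small. Since $\phi_i$ is surjective and $\phi_i(e_1)$, $\phi_i(e_2)$ are even, $K$ contains vectors $f\in e_1+2M$ and $h\in e_2+2M$. Put $L=\z f+2K$. By \eqref{two}, $L_2$ represents $2p$. For an odd prime $\ell$, the quadratic form has rank at least $5$ on $M/\ell M$, and hence rank at least $3$ on $K/\ell K$. So $L_\ell=K_\ell$ represents every unit. Now apply \eqref{low}.

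(ii) Let $M_H\subset M$ be the inverse image of $H$, and let $W$ be the rational span of $Z\cap M_H$. We apply \eqref{up} to $L=M_H\cap W$, for which $\vert Z\cap L\vert\gtrsim p^{3/2}$. If $\dim W\le4$, then $\vert Z\cap L\vert\lesssim p$. If $\dim W=6$, then $\det L\ge p^2$ and $\vert Z\cap L\vert\lesssim p^{4/3}$. Both are impossible. Hence $\dim W=5$, and \eqref{up} shows that $\det L$ is small.

The index of $L$ in $M\cap W$ is $1$ or $p$, and $\det L<p^2$. Therefore $L=M\cap W$. So $L$ is the kernel of a primitive form $\phi$, and $H=\ker\overline\phi$. The square of the distance from $e_j$ to $W$ is $\phi(e_j)^2q/\det L$, and it is at most $a_j$. Hence $\phi$ is small.
\end{proof}

In the next two lemmas, $q$ and $q'$ are admissible, $M=M(q)$, $M'=M(q')$, and
$$
\gamma:\overline M\to\overline{M'}
$$
is a similitude which maps $\mathcal O(p,q)$ onto $\mathcal O(p,q')$.

\begin{lem}\label{lift}
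We have $q=q'$. Moreover, there is a similitude $g$ of $\q M$, given by a small integral matrix, whose reduction modulo $p$ is a nonzero scalar multiple of $\gamma$.
\end{lem}

\begin{proof}
By Lemma \ref{hyper}, there are small linear forms $\phi_0',\dots,\phi_6'$ on $M'$ such that $\overline{\phi_i'}\circ\gamma$ is a nonzero multiple of $\overline{\phi_i}$ for each $i$. In particular, any six of them are independent modulo $p$. Let $\Phi$ and $\Phi'$ be the matrices with rows $\phi_1,\dots,\phi_6$ and $\phi_1',\dots,\phi_6'$, respectively. Put
$$
(b_1,\dots,b_6)=(1,1,1,1,1,2),\qquad(b_1',\dots,b_6')=\phi_0'\operatorname{adj}(\Phi').
$$
By Cramer's rule, the $b_i'$ are prime to $p$. Let $D$ be the diagonal matrix whose $i$-th entry is $b_i\prod_{j\ne i}b_j'$, and define
$$
g=\operatorname{adj}(\Phi')D\Phi .
$$
This is a small integral matrix which is invertible modulo $p$, and
$$
\Phi'g=(\det\Phi')D\Phi,\qquad\phi_0'g=b_1'\cdots b_6'\,\phi_0 .
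$$
Hence all seven forms $\overline{\phi_i}$ are eigenvectors of the transpose of $\gamma^{-1}\overline g$. Since any six of them are independent, $\gamma^{-1}\overline g$ is a scalar.

Let $A$ and $A'$ be the Gram matrices of $M$ and $M'$, and let $m$ be the $(1,2)$-entry of $g^{t}A'g$. Since $\overline g$ is a similitude and the $(1,2)$-entry of $A$ is $1$, we have $g^tA'g\equiv mA\pmod p$. Both sides are small, so $g^tA'g=mA$. Taking determinants, we get $(\det g)^2q'=m^6q$. As $q$ and $q'$ are primes, they are equal.
\end{proof}

\begin{lem}\label{isom}
We have $g=c\sigma$, where $c$ is a small positive integer and $\sigma$ is an isometry of $\q M$. Moreover, $\sigma(y)\in Y_0$ for all but $\lesssim1$ vectors $y\in Y_0$.
\end{lem}

\begin{proof}
For $y\in Y$, let $\pm y^*$ be the pair in $Y$ which represents the image under $\gamma$ of the point of $y$. The map $\pm y\mapsto\pm y^*$ is a permutation of the pairs. By \eqref{coord}, the coordinates of $g(qy)$ and $qy^*$ are $\lesssim p^{1/2}$ in absolute value. These two vectors are proportional modulo $p$. Hence
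$$
g(qy)\wedge qy^*=p\,\omega
$$
for a small $\omega\in\bigwedge^2M$. There are $\lesssim1$ possibilities for $\omega$. If $\omega\ne0$, it determines a two-dimensional subspace of $\q M$ containing $y^*$, and by \eqref{up} such a subspace contains $\lesssim1$ vectors of $Y$. Therefore, with $\lesssim1$ exceptions, every $y\in Y$ satisfies
\begin{equation}\label{prop}
g(y)=c_yy^*\quad\text{and}\quad mQ(y)=c_y^2Q(y^*)\qquad\text{for some } c_y\in\q^\times,
\end{equation}
where $m$ is the multiplier of $g$.

By Lemma \ref{ovoid}, $\ord_qQ(y)$ is $0$ on $Y_0$ and $-1$ on $Y_1$. Suppose that $\ord_q(m)$ is odd. Then \eqref{prop} shows that $y^*\in Y_0$ for all but $\lesssim1$ vectors $y\in Y_1$. This is impossible, since $\vert Y_0\vert\le p^2/2$ and $\vert Y_1\vert\ge3p^2/2$ by Lemma \ref{few}. So $\ord_q(m)$ is even. Then every non-exceptional $y\in Y_0$ satisfies $y^*\in Y_0$ and $m=c_y^2$. Such vectors exist by \eqref{low}. Hence $c=\sqrt m$ is an integer, and $\sigma=g/c$ has the required properties.
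\end{proof}

\begin{thm}\label{simil}
There are absolute constants $\delta>0$ and $p_0$ with the following property. Let $p\ge p_0$ be a prime, and let $q$ and $q'$ be admissible. If a similitude $\gamma$ maps $\mathcal O(p,q)$ onto $\mathcal O(p,q')$, then $q=q'$ and $\gamma$ is a scalar.
\end{thm}

\begin{proof}
Let $c$ and $\sigma$ be as in Lemma \ref{isom}. By Lemmas \ref{rigid} and \ref{lift}, it is enough to prove that $8\sigma(M_\ell)\subset M_\ell$ for every prime $\ell$. This is clear when $\ell\nmid c$. So assume that $j=\ord_\ell(c)\ge1$. Since $c$ is small, $\ell\ne p$. Define
$$
S_\ell=\{a\in e_1+2M_\ell : Q(a)=2p\}.
$$

We first show that $\sigma(S_\ell)\subset M_\ell$. Let $a\in S_\ell$. Let $L$ be the sublattice of $\z e_1+2M$ which satisfies
$$
L_\ell=\z_\ell a+\ell^jM_\ell
$$
and agrees with $\z e_1+2M$ at all other primes. Its determinant is small. It represents $2p$ at $\ell$ by construction, at the other odd primes different from $p$ because $M$ does, and at $2$ by \eqref{two} if $\ell\ne2$. So $\vert Y_0\cap L\vert\gtrsim p^2$ by \eqref{low}. By Lemma \ref{isom}, there is a vector $y\in Y_0\cap L$ with $\sigma(y)\in M$. Write $y=ta+\ell^jw$, where $t\in\z_\ell$ and $w\in M_\ell$. Since $\ell^2\nmid Q(y)$, the coefficient $t$ is a unit. Since $\ell^j\sigma(w)\in M_\ell$, we obtain $\sigma(a)\in M_\ell$.

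It remains to show that the $\z_\ell$-span of $S_\ell$ contains $8M_\ell$. Let $\ell$ be odd. The form $Q$ has rank at least $5$ on $M/\ell M$, so the equation $Q(x)=2p$ has at least $\ell^5-\ell^{7/2}>2\ell^4$ solutions there. All of them lift to $S_\ell$. A hyperplane contains at most $2\ell^4$ of them, because $Q-2p$ restricts to a nonzero polynomial of degree at most $2$ on it. Hence $S_\ell$ spans $M_\ell$ by Nakayama's lemma.

Now let $\ell=2$, and choose $a\in S_2$ by \eqref{two}. Let $w\in M_2$ be orthogonal to $a$. Since $Q(w)$ is even, $1-8Q(w)/p=t^2$ for some unit $t\in\z_2$. Then $ta+4w\in S_2$, so the span of $S_2$ contains $4w$. Finally, for any $x\in M_2$, the vector $w=2x-p^{-1}B(x,a)a$ lies in $M_2$ and is orthogonal to $a$. Hence the span contains $8x$.
\end{proof}

Let $\Pi(p,q)$ be the translation plane of order $p^2$ obtained from $\mathcal O(p,q)$ through the Klein correspondence, after identifying $\overline M$ with the hyperbolic space $\bigwedge^2\f_p^4$.

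\begin{thm}\label{main}
Let $\delta$ and $p_0$ be as in Theorem \ref{simil}.
\begin{itemize}
\item[(i)] For every prime $p\ge p_0$, the planes $\Pi(p,q)$ with $q$ admissible are rigid and pairwise non-isomorphic.
\item[(ii)] The primes $p$ for which there is a rigid translation plane of order $p^2$ have density one.
\item[(iii)] There is a constant $\kappa>0$ such that, for every sufficiently large prime $p$, there are at least $p^\kappa$ non-isomorphic rigid translation planes of order $p^2$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Andr\'e's theorem \cite{an}, an isomorphism between two affine translation planes is the composite of a translation and an additive bijection $T$ which maps the first spread onto the second. In our case $T\in GL_4(\f_p)$, and $\bigwedge^2T$ is a similitude which maps the first ovoid onto the second. By Theorem \ref{simil}, the two primes $q$ agree and $\bigwedge^2T$ is a scalar. Then $T$ fixes every two-dimensional subspace of $\f_p^4$, so $T$ is a scalar. This proves (i) for the affine planes.

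A finite projective plane with two distinct translation lines is Desarguesian (see \cite[Chapter 3]{de}), and the Desarguesian affine plane has non-scalar collineations fixing the origin. So the line at infinity is the only translation line of $\Pi(p,q)$. It is therefore preserved by all collineations and isomorphisms, and (i) follows.

(ii) For $q\in\mathcal P$, we have $\left(\frac{-q}p\right)=\left(\frac pq\right)$ by quadratic reciprocity. Fix $k$ distinct primes in $\mathcal P$. The primes $p$ which are quadratic residues modulo at least one of them have density $1-2^{-k}$, and (i) gives a rigid plane for all but finitely many of these $p$. Since $k$ is arbitrary, (ii) follows.

(iii) The main theorem of \cite{oa} states that no Dirichlet $L$-function has a zero with real part greater than $7/8$. By the explicit formula \cite[Chapter 19]{da}, it follows that
$$
\sum_{n\le x}\Lambda(n)\chi(n)\ll x^{7/8}\log^2(kx)
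$$
for every nonprincipal character $\chi$ modulo $k$. We apply this to the characters $\psi(\cdot)\left(\frac{\cdot}p\right)$, where $\psi$ runs over the characters modulo $2\Delta_5$. Together with the prime number theorem for the fixed progression \eqref{prog}, this gives
$$
\sum_{q\in\mathcal P,\ q\le x}\left(1+\left(\frac{-q}p\right)\right)\log q=\frac{(1+o(1))x}{\varphi(2\Delta_5)}+O\left(x^{7/8}\log^2(px)\right).
$$
Taking $x=p^\delta$, we find $\gg p^\delta/\log p$ admissible primes. Hence (iii) holds with $\kappa=\delta/2$.
\end{proof}

\begin{rmk}
The spreads constructed here contain no regulus, and in fact they share only $\lesssim p^{1/2}$ members with any regulus. Indeed, a regulus corresponds to the $p+1$ points of a conic in a three-dimensional subspace $H$ of $\overline M$. Let $L$ be the lattice generated by the vectors of $Z$ which reduce into $H$, and let $s$ be its rank. If $s\le2$, then $\vert Z\cap L\vert\lesssim1$. If $s\ge3$, then $L$ has index at least $p^{s-3}$ in $M\cap\q L$, and \eqref{up} gives
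$$
\vert Z\cap L\vert\lesssim p^{\frac{s-2}2-\frac{(s-2)(s-3)}s}\le p^{1/2}.
$$
\end{rmk}

\end{document}
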